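\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assum}{Assumption}
\newtheorem*{gcc}{Assumption GCC}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\fk}{\mathfrak{f}}
\newcommand{\bh}{\mathfrak{h}}
\newcommand{\mc}{\mathcal}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inn}[1]{\langle#1\rangle}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Propagation of analyticity for NLS: a short proof]{A short proof of propagation of analyticity for nonlinear Schrödinger equations under the Geometric Control Condition}
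\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loyola proved that a solution of an analytic semilinear Schrödinger equation on a compact manifold is analytic in time as soon as it is so on a region satisfying the Geometric Control Condition. We give a short proof of this theorem and of the abstract theorem behind it. The equation is linearized at the given solution, and the observation is enlarged by a smoothed copy of the state. The implicit function theorem then produces an analytic ordinary differential equation for that copy. The only geometric input is one commutator estimate. No Galerkin procedure, propagation of regularity or defect measure is needed.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the following question about a semilinear evolution equation on a manifold $\M$: does analyticity in time on $(0,T)\times\omega$, for an open set $\omega\subset\M$, force analyticity in time on $(0,T)\times\M$? For Schrödinger equations, Loyola \cite{Loy25} showed that it does under the Geometric Control Condition, as an application of an abstract theorem on observed systems. We give a simpler proof of both results. We state the concrete one first.

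\subsection{Main result on the nonlinear Schrödinger equation}
Let $\M$ be a smooth compact connected Riemannian manifold without boundary, of dimension $d\geq1$, with Laplace--Beltrami operator $\Delta$. We consider
\begin{equation}\label{eq:NLS}
i\partial_tu+\Delta u=f(u)\quad\text{in }(0,T)\times\M,
\end{equation}
where $f:\C\to\C$ is real analytic as a map of $\R^2$. The observation takes place on an open set $\omega\subset\M$ with the following property.

\begin{gcc}
For some $T_0>0$, each unit speed geodesic is in $\omega$ at some time in $(0,T_0)$.
\end{gcc}

\begin{theorem}\label{thm:NLS}
Let $T>0$, $s>d/2$, and let $u\in C^0([0,T],H^s(\M))$ solve \eqref{eq:NLS}. Suppose that
\begin{enumerate}
\item $\omega$ satisfies the GCC;
\item for every $\chi\in C_c^\infty(\omega)$, the map $t\mapsto\chi u(t)$ is analytic from $(0,T)$ into $H^s(\M)$.
\end{enumerate}
Then $u$ is analytic from $(0,T)$ into $H^{s+2}(\M)$, and in particular into $H^2(\M)$.
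\end{theorem}

This is \cite[Theorem 1.1]{Loy25}, where $f(0)=0$ is also assumed and the conclusion is stated in $H^2(\M)$. Its consequences for unique continuation, stabilization and control, which answer in the nonlinear case a question of Dehman, Gérard and Lebeau \cite{DGL06}, are derived in \cite{Loy25}. We do not revisit them.

\subsubsection{Literature on propagation of analyticity}
Local results for nonlinear hyperbolic systems go back to Alinhac and Métivier \cite{AM84}. The global theory starts from Hale and Raugel \cite{HR03}. They obtained time regularity on attractors by writing the high frequencies of a trajectory as a function of the low ones, which then solve an ordinary differential equation. Joly and Laurent \cite{JL13} used this to prove unique continuation for semilinear waves in infinite time. Laurent and Loyola \cite{LL24} reached finite time by reconstructing the high frequencies from an observability inequality, for compact nonlinearities.

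The nonlinearity in \eqref{eq:NLS} is not compact. To treat it, \cite{Loy25} linearizes around the low frequencies and lets the frequency threshold grow. The truncated propagators, their inverse Gramians and a nonlinear fixed point must then be constructed and extended holomorphically, uniformly in the threshold and over a set of potentials. For \eqref{eq:NLS}, the hypotheses are checked with propagation of regularity, the observability theorem of Lebeau \cite{Leb92} and microlocal defect measures. The method is surveyed in \cite{LL26}, and we know of no other proof.

\subsection{Abstract reconstruction}
Let $X,Y$ be real Hilbert spaces, $\bC\in\mc L(X,Y)$ and $I$ an open interval. Let $u\in C^0(I,X)$ be a solution of
\begin{equation}\label{eq:abs}
\partial_tu=Au+F(t,u).
\end{equation}
Solutions are always understood in the mild sense, that is, through Duhamel's formula. Fix $J=[a,a+\tau]\subset I$ with $\tau>0$.

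\begin{assum}\label{as:A}
The operator $A$ is skew-adjoint on $X$, and $P\in\mc L(X)$ is such that $PA$ extends to an operator $B\in\mc L(X)$.
\end{assum}

\begin{assum}\label{as:F}
The map $F$ is analytic, with values in $X$, on an open subset of $\R\times X$ containing the graph of $u$.
\end{assum}

\begin{assum}\label{as:obs}
There is $K>0$ such that all solutions $w\in C^0(J,X)$ of the linearized equation $\partial_tw=Aw+D_xF(t,u(t))w$ satisfy
\begin{equation}\label{eq:obs}
\norm{w(a)}_X^2\leq K\int_J\big(\norm{\bC w(t)}_Y^2+\norm{Pw(t)}_X^2\big)\,dt.
\end{equation}
\end{assum}

One may think of $P$ as a resolvent of $A$. Then \eqref{eq:obs} is observability up to a weaker norm, for a single linear equation.

\begin{theorem}\label{thm:abs}
Under Assumptions \ref{as:A}, \ref{as:F} and \ref{as:obs}, if $\bC u:I\to Y$ is analytic, then $u$ is analytic with values in $X$ on a neighborhood of $J$.
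\end{theorem}

Taking for $P$ a projector, we recover the abstract theorem of \cite{Loy25} under fewer hypotheses.

\begin{corollary}\label{cor:hf}
Let $A$ be skew-adjoint on $X$. Let $P\in\mc L(X)$ be a projector with range in $D(A)$ that commutes with $e^{tA}$, and set $Q=\Id-P$. Let $0<T<T^*$, let $\bh_1,\bh_2:(0,T^*)\to X$ be analytic, and let $u\in C^0((0,T^*),X)$ solve
\[
\partial_tu=Au+\fk(u+\bh_1)+\bh_2,\qquad \bC u=0,
\]
where $\fk$ is analytic, with values in $X$, on an open set containing the values of $u+\bh_1$. Suppose that for each $a\in(0,T^*-T)$, with $v=(u+\bh_1)(a+\cdot)$, there is $K>0$ such that
\begin{equation}\label{eq:hf}
\norm{z(0)}_X^2\leq K\int_0^T\norm{\bC z(t)}_Y^2\,dt
\quad\text{whenever}\quad \partial_tz=Az+QD\fk(v)z,\ \ z(0)\in QX.
\end{equation}
Then $u$ is analytic from $(0,T^*)$ into $X$.
\end{corollary}

\begin{remark}
Corollary \ref{cor:hf} contains \cite[Theorem 1.8]{Loy25}. In the notation of that paper, take $X=Y=X^\sigma$ and $P=\mc P_{n_0}$. There, $u$ and $\bh_1$ are bounded by $R_0$ and take values in a set $\mc A$, the maps $\bh_1,\bh_2$ are analytic, and $\fk$ is analytic on the open ball of radius $4R_0$. Moreover \eqref{eq:hf} is assumed for every projector $\mc P_n$ with $n\geq n_0$ and every continuous $v$ bounded by $3R_0$ with values in $\mc A+\mc A$. All our hypotheses follow. The compactness assumptions of \cite{Loy25}, and the uniformity in $n$ and $v$, are not used.
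\end{remark}

Several ideas below come from earlier work. Closing an ordinary differential equation for a regular component of the solution is due to \cite{HR03}. Doing so for the time translates of an observed solution on a finite window is due to \cite{LL24}. Linearizing and inverting a Gramian appear in \cite{Loy25}. The use of the analytic implicit function theorem to obtain time analyticity is familiar for parabolic equations, see Angenent \cite{Ang90}. The commutator argument of Section \ref{s:obs} is a global form of the classical one, see \cite{DGL06,Lau14}. Our contribution is to linearize at $u$ itself and to treat $Pu$ as part of the observation. The reconstruction then becomes a direct application of the implicit function theorem, and the weak estimate \eqref{eq:obs} suffices.

\subsection{Outline of the article}
Section \ref{s:abs} proves Theorem \ref{thm:abs} and Corollary \ref{cor:hf}. Section \ref{s:NLS} deduces Theorem \ref{thm:NLS} from Theorem \ref{thm:abs}. The textbook facts that we quote are stated in Appendices \ref{a:tools} and \ref{a:pdo}.

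\subsubsection*{Notation}
We write $\alpha\lesssim\beta$ when $\alpha\leq C\beta$, with a constant that may depend on the coefficients of the linear equation at hand but not on its solution. We write $\alpha\asymp\beta$ when $\alpha\lesssim\beta\lesssim\alpha$.

\section{Abstract analytic reconstruction}\label{s:abs}

\subsection{Sketch of the strategy}
Let $u^\theta=u(\theta+\cdot)$, restricted to a fixed time window. By \eqref{eq:obs}, the map sending an initial state to the pair $(\bC u,Pu)$ on the window has a differential that is bounded below. So $u^\theta$ is an analytic function of $\theta$ and $Pu^\theta$. Since $PA$ is bounded, the derivative of $Pu^\theta$ in $\theta$ is an analytic function of $\theta$ and $u^\theta$. Hence $Pu^\theta$ solves an analytic differential equation.

\subsection{Preliminaries}
Set $\mc E=C^0([0,\tau],X)$ and $\mc Ih(t)=\int_0^te^{(t-r)A}h(r)\,dr$. For $V\in C^0([0,\tau],\mc L(X))$, induction gives $\norm{(\mc IV)^k}_{\mc L(\mc E)}\leq(\tau\sup\norm V)^k/k!$. Thus $\Id-\mc IV$ is invertible on $\mc E$, and for $h\in\mc E$ the equation $\partial_tw=Aw+Vw+h$ has a unique solution for each initial value. By Gronwall's lemma, used in both time directions for the second assertion,
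\begin{equation}\label{eq:gronwall}
\norm w_{\mc E}\lesssim\norm{w(0)}_X+\norm h_{L^2(0,\tau;X)},
\qquad\text{and}\qquad
\norm{w(t)}_X\asymp\norm{w(0)}_X\ \text{ on $[0,\tau]$ if $h=0$}.
\end{equation}

We also need the analyticity of substitution operators.

\begin{lemma}\label{lem:subst}
Let $Z$ be a Banach space and $v\in\mc E$. Let $G$ be analytic, with values in $Z$, near the graph of $v$ in $\R\times X$. Then $(\theta,U)\mapsto G(\theta+\cdot,U(\cdot))$ is analytic from a neighborhood of $(0,v)$ in $\R\times\mc E$ into $C^0([0,\tau],Z)$. Its differential in $U$ at $(0,v)$ is $W\mapsto D_xG(\cdot,v(\cdot))W(\cdot)$.
\end{lemma}

\begin{proof}
Cover the compact graph of $v$ by finitely many balls such that $G$ has a bounded holomorphic extension to each complex ball of the same center and twice the radius. Cauchy's inequalities give $M,r>0$, independent of $t\in[0,\tau]$, such that the $k$-linear maps $G_k(t)=D^kG(t,v(t))/k!$ have norm at most $Mr^{-k}$ and
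\[
G\big(t+\theta,v(t)+W(t)\big)=\sum_{k\geq0}G_k(t)\big(\theta,W(t)\big)^k\qquad\text{if }|\theta|+\norm W_{\mc E}<r.
\]
Each $G_k$ is continuous in $t$. It therefore defines a $k$-linear map from $\R\times\mc E$ into $C^0([0,\tau],Z)$ of norm at most $Mr^{-k}$, and the above is the required power series.
\end{proof}

\subsection{Analyticity in time of the observed solution}

\begin{proof}[Proof of Theorem \ref{thm:abs}]
We may assume $a=0$. For small $|\theta|$, set
\[
u^\theta=u(\theta+\cdot)\in\mc E,\qquad
\gamma(\theta)=\bC u^\theta\in L^2(0,\tau;Y),\qquad
p(\theta)=Pu^\theta\in L^2(0,\tau;X).
\]
These depend continuously on $\theta$. By Lemma \ref{lem:subst}, the map $N(\theta,U)=F(\theta+\cdot,U(\cdot))\in\mc E$ is analytic near $(0,u^0)$. By the same lemma with $G(t,x)=\bC u(t)$, the map $\gamma$ is analytic near $0$.

\smallskip
\emph{Step 1. The flow is analytic.} Consider the equation
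\[
U-e^{\,\cdot\,A}x-\mc IN(\theta,U)=0
\]
for $U\in\mc E$, with parameters $(\theta,x)\in\R\times X$. It holds for $(\theta,x,U)=(\theta,u(\theta),u^\theta)$. Its differential in $U$ at $(0,u(0),u^0)$ is the invertible operator $\Id-\mc IV$, where $V(t)=D_xF(t,u(t))$. The implicit function theorem (Theorem \ref{thm:IFT}) gives an analytic map $\Phi$ near $(0,u(0))$ such that
\[
u^\theta=\Phi(\theta,u(\theta))\qquad\text{for small }|\theta|.
\]
Differentiating the equation shows that $D_x\Phi(0,u(0))w_0$ is the solution of $\partial_tw=Aw+Vw$ with $w(0)=w_0$.

\smallskip
\emph{Step 2. Reconstruction from $p$.} Define an analytic map with values in a Hilbert space by
\[
\mc O(\theta,x)=\big(\bC\Phi(\theta,x),P\Phi(\theta,x)\big)\in L^2(0,\tau;Y)\times L^2(0,\tau;X),
\]
and let $L=D_x\mc O(0,u(0))$. Assumption \ref{as:obs} says that $\norm{w_0}_X^2\leq K\norm{Lw_0}^2$ for all $w_0\in X$, so $L^*L$ is invertible on $X$. Consider the equation
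\[
L^*\big[\mc O(\theta,x)-(\gamma(\theta),q)\big]=0
\]
for $x\in X$, with parameters $(\theta,q)\in\R\times L^2(0,\tau;X)$. By Step 1, it holds for $(\theta,q,x)=(\theta,p(\theta),u(\theta))$. Its differential in $x$ at $(0,p(0),u(0))$ is $L^*L$. The implicit function theorem gives an analytic map $\Xi$ near $(0,p(0))$ with $u(\theta)=\Xi(\theta,p(\theta))$ for small $|\theta|$. Hence
\begin{equation}\label{eq:rec}
u^\theta=\mc R(\theta,p(\theta)),\qquad\text{where }\mc R(\theta,q)=\Phi(\theta,\Xi(\theta,q))\in\mc E\text{ is analytic.}
\end{equation}

\smallskip
\emph{Step 3. The differential equation.} We have $Pe^{tA}x=Px+\int_0^tBe^{rA}x\,dr$ for $x\in D(A)$, hence for all $x\in X$ by density. So Duhamel's formula shows that $Pu\in C^1(I,X)$, with $\partial_t(Pu)=Bu+PF(t,u)$. Therefore $p$ is of class $C^1$, and by \eqref{eq:rec}
\[
p'(\theta)=B\mc R(\theta,p(\theta))+PN\big(\theta,\mc R(\theta,p(\theta))\big).
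\]
This is a differential equation in $L^2(0,\tau;X)$ with an analytic right-hand side. By Theorem \ref{thm:ODE}, $p$ is analytic near $0$. By \eqref{eq:rec}, so is $\theta\mapsto u^\theta\in\mc E$. Evaluating at any $t\in[0,\tau]$, we find that $\theta\mapsto u(t+\theta)$ is analytic near $0$.
\end{proof}

\subsection{The case of high-frequency observability}

\begin{proof}[Proof of Corollary \ref{cor:hf}]
The operator $AP$ is closed and everywhere defined, hence bounded, and it extends $PA$. So Assumptions \ref{as:A} and \ref{as:F} hold with $I=(0,T^*)$ and $F(t,x)=\fk(x+\bh_1(t))+\bh_2(t)$. The intervals $[a,a+T]$ with $0<a<T^*-T$ cover $I$, so it suffices to check Assumption \ref{as:obs} on each of them.

Translate the interval to $[0,T]$, set $V=D\fk(v)$, and let $\partial_tw=Aw+Vw$. Let $z$ solve the equation in \eqref{eq:hf} with $z(0)=Qw(0)$. Then $y=Qw-z$ satisfies
\[
\partial_ty=Ay+QVy+QVPw,\qquad y(0)=0.
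\]
Since $w-z=Pw+y$, \eqref{eq:gronwall} gives $\norm{w-z}_{L^2}\lesssim\norm{Pw}_{L^2}$, where $L^2$ refers to the time interval $(0,T)$. Using this bound twice, together with \eqref{eq:gronwall} and \eqref{eq:hf}, we obtain
\[
\norm{w(0)}_X\lesssim\norm w_{L^2}\lesssim\norm{z(0)}_X+\norm{Pw}_{L^2}
\lesssim\norm{\bC z}_{L^2}+\norm{Pw}_{L^2}\lesssim\norm{\bC w}_{L^2}+\norm{Pw}_{L^2}.\qedhere
\]
\end{proof}

\section{Application to the nonlinear Schrödinger equation}\label{s:NLS}

\subsection{Preliminaries}
Let $\Lambda=(1-\Delta)^{1/2}$ and $\norm v_s=\norm{\Lambda^sv}_{L^2}$, and let $\inn{\cdot,\cdot}$ be the Hermitian product of $L^2(\M)$. We regard $H^s=H^s(\M;\C)$ as a real Hilbert space, on which $i\Delta$ is skew-adjoint. In particular $\mc L(H^s)$ denotes the bounded real-linear operators. The next lemma is standard, and we include a proof.

\begin{lemma}\label{lem:f}
If $s>d/2$, the map $v\mapsto f(v)$ is analytic from $H^s$ into $H^s$.
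\end{lemma}

\begin{proof}
We identify $\C$ with $\R^2$, treat each component of $f$ separately, and use the maximum norm on pairs. As $s>d/2$, there is $\kappa$ such that $\norm\phi_{L^\infty}\leq\kappa\norm\phi_s$ and $\norm{\phi_1\phi_2}_s\leq\kappa\norm{\phi_1}_s\norm{\phi_2}_s$ for scalar functions.

Fix $v_0\in H^s$, an integer $m\geq s$, and a closed square $D\subset\R^2$ containing $v_0(\M)$ in its interior. For some $r>0$, $f$ has a bounded holomorphic extension to the $3r$-neighborhood of $D$ in $\C^2$. By Cauchy's inequalities, $f_\alpha=\partial^\alpha f/\alpha!$ is $O(r^{-|\alpha|})$ on the complex $r$-neighborhood of $D$. Hence so are its derivatives of order at most $m$ on $D$.

Choose a smooth $v_1:\M\to D$ with $\norm{v_1-v_0}_s<r/\kappa$. The chain rule gives $\norm{f_\alpha(v_1)}_s\leq Cr^{-|\alpha|}$, with $C$ depending on $v_1$ but not on $\alpha$. So $\sum_\alpha f_\alpha(v_1)h^\alpha$ converges in $H^s$, locally uniformly on the ball $\norm h_s<r/\kappa$ of $H^s(\M;\C^2)$, and is holomorphic there. For real $h$ its sum is $f(v_1+h)$, because $\norm h_{L^\infty}<r$. This ball contains $v_0-v_1$, so the map is analytic near $v_0$.
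\end{proof}

\subsection{Weak observability with a potential}\label{s:obs}
The geometry enters only through the following lemma.

\begin{lemma}\label{lem:escape}
If $\omega$ satisfies the GCC, there exist a real function $b\in C_c^\infty(\omega)$, an operator $E\in\Psi^{-1}$ and constants $c,C>0$ such that $\Gamma=i[E,\Delta]\in\Psi^0$ satisfies
\begin{equation}\label{eq:pos}
c\norm v_0^2\leq\operatorname{Re}\inn{\Gamma v,v}+T_0\norm{bv}_0^2+C\norm v_0\norm v_{-1}\qquad\text{for all }v\in L^2(\M).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi_t$ be the Hamiltonian flow of $|\xi|$ on $T^*\M\setminus0$. It is the unit speed geodesic flow, it preserves $|\xi|$, and it commutes with dilations in $\xi$. We view functions on $\M$ as functions on $T^*\M$.

For each unit covector $\rho$, the GCC gives $t\in(0,T_0)$ and a nonnegative $b_\rho\in C_c^\infty(\omega)$ with $b_\rho(\varphi_t(\rho))>0$. This inequality persists near $\rho$. Since the unit cosphere bundle is compact, a finite sum $b$ of such functions satisfies
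\[
\mu:=\int_0^{T_0}b^2\circ\varphi_t\,dt\geq2c\qquad\text{for some }c>0.
\]
Let $E\in\Psi^{-1}$ have principal symbol
\[
e=\frac1{2|\xi|}\int_0^{T_0}(T_0-t)\,b^2\circ\varphi_t\,dt.
\]
The principal symbol of $\Gamma=i[-\Delta,E]$ is
\[
H_{|\xi|^2}e=2|\xi|H_{|\xi|}e=\int_0^{T_0}(T_0-t)\frac{d}{dt}\big(b^2\circ\varphi_t\big)\,dt=\mu-T_0b^2.
\]
If $S\in\Psi^0$ has principal symbol $\sqrt{\mu-c}$, then $R=\Gamma+T_0b^2-c-S^*S$ belongs to $\Psi^{-1}$. Now \eqref{eq:pos} follows from $\inn{S^*Sv,v}\geq0$ and $\norm{Rv}_0\leq C\norm v_{-1}$.
\end{proof}

Since $E$ gains one derivative, any bounded perturbation of the equation contributes only a lower order term.

\begin{proposition}\label{prop:obs}
Let $\omega$ satisfy the GCC and let $b$ be as in Lemma \ref{lem:escape}. Let $s\in\R$, $\tau>0$ and $V\in C^0([0,\tau],\mc L(H^s))$. Then all solutions $w\in C^0([0,\tau],H^s)$ of $\partial_tw=i\Delta w+Vw$ satisfy
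\[
\norm{w(0)}_s^2\lesssim\int_0^\tau\big(\norm{bw}_s^2+\norm w_{s-2}^2\big)\,dt.
\]
\end{proposition}

\begin{proof}
Set $v=\Lambda^sw$ and $k=\Lambda^sVw$, so that $\partial_tv=i\Delta v+k$ and $\norm k_0\lesssim\norm v_0$. Let $\psi(t)=t(\tau-t)$. Integrating the time derivative of $\psi\inn{Ev,v}$ gives
\begin{equation}\label{eq:comm}
\int_0^\tau\psi\inn{\Gamma v,v}\,dt=-\int_0^\tau\big(\psi'\inn{Ev,v}+\psi\inn{k,E^*v}+\psi\inn{Ev,k}\big)\,dt.
\end{equation}
To justify this, first replace $v$ and $k$ by their projections onto the first $n$ eigenfunctions of $\Delta$, which satisfy the same equation classically. Then let $n\to\infty$, using that $\Gamma$ and $E$ are bounded on $L^2$.

As $E,E^*\in\Psi^{-1}$, the integrand on the right of \eqref{eq:comm} is $O(\norm v_0\norm v_{-1})$. As $[b,\Lambda^s]\in\Psi^{s-1}$, we have $\norm{bv}_0\lesssim\norm{bw}_s+\norm w_{s-1}$. Multiplying \eqref{eq:pos} by $\psi$ and integrating, we therefore get
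\[
\int_0^\tau\psi\norm w_s^2\,dt\lesssim\int_0^\tau\big(\norm{bw}_s^2+\norm w_s\norm w_{s-1}\big)\,dt.
\]
By interpolation and Young's inequality, for every $\varepsilon>0$,
\[
\norm w_s\norm w_{s-1}\leq\norm w_s^{3/2}\norm w_{s-2}^{1/2}\leq\varepsilon\norm w_s^2+C_\varepsilon\norm w_{s-2}^2.
\]
Finally $\norm{w(t)}_s\asymp\norm{w(0)}_s$ by \eqref{eq:gronwall}. So the left side is comparable to $\norm{w(0)}_s^2$ and absorbs the first term when $\varepsilon$ is small.
\end{proof}

\subsection{Propagation of analyticity}

\begin{proof}[Proof of Theorem \ref{thm:NLS}]
Take $I=(0,T)$, $X=Y=H^s$, and
\[
A=i\Delta,\qquad F(t,v)=-if(v),\qquad \bC v=bv,\qquad P=(1-\Delta)^{-1},
\]
with $b$ from Lemma \ref{lem:escape}. Since $f(u)\in C^0([0,T],H^s)$, testing \eqref{eq:NLS} against eigenfunctions shows that $u$ is a mild solution of \eqref{eq:abs}.

Assumption \ref{as:A} holds with $B=i(P-\Id)$, and Assumption \ref{as:F} is Lemma \ref{lem:f}. That lemma also shows that $V(t)=D_xF(t,u(t))$ is continuous with values in $\mc L(H^s)$. Since $\norm{Pw}_s=\norm w_{s-2}$, Proposition \ref{prop:obs} gives Assumption \ref{as:obs} on every compact interval $J\subset I$. The map $\bC u=bu$ is analytic by hypothesis. By Theorem \ref{thm:abs}, $u$ is analytic from $(0,T)$ into $H^s$.

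Then $\partial_tu$ and $f(u)$ are also analytic into $H^s$, and
\[
u=(1-\Delta)^{-1}\big(u+i\partial_tu-f(u)\big)
\]
is analytic into $H^{s+2}$.
\end{proof}

\appendix

\section{Analysis tools}\label{a:tools}
A map between open subsets of real Banach spaces is \emph{analytic} if, near each point $x$, it has an expansion $G(x+h)=\sum_kG_k(h,\dots,h)$ with $k$-linear maps satisfying $\norm{G_k}\leq Mr^{-k}$ for some $M,r>0$. Equivalently, it is locally the restriction of a holomorphic map between the complexified spaces. Compositions and derivatives of analytic maps are analytic. See \cite{BS71} and \cite[Chapter 4]{BT03}.

\begin{theorem}[{\cite[Section 4.5]{BT03}}]\label{thm:IFT}
Let $Z_1,Z_2,Z_3$ be Banach spaces and let $G$ be analytic from a neighborhood of $(\lambda_0,x_0)\in Z_1\times Z_2$ into $Z_3$. Suppose that $G(\lambda_0,x_0)=0$ and that $D_xG(\lambda_0,x_0)$ is an isomorphism. Then the zeros of $G$ in some neighborhood of $(\lambda_0,x_0)$ form the graph of an analytic map $\lambda\mapsto x(\lambda)$ defined near $\lambda_0$.
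\end{theorem}

\begin{theorem}\label{thm:ODE}
Let $Z$ be a Banach space and let $G$ be analytic from an open subset of $\R\times Z$ into $Z$. Then every $C^1$ solution of $p'(\theta)=G(\theta,p(\theta))$ is analytic.
\end{theorem}

This is Cauchy's theorem \cite[(10.4.5)]{Die69}: over $\C$ it gives a local holomorphic solution for the extension of $G$, and by uniqueness this solution agrees with $p$ on the real axis.

\section{Pseudodifferential operators}\label{a:pdo}
We write $\Psi^m$ for the classical pseudodifferential operators of order $m$ on $\M$, and $H_a=\partial_\xi a\cdot\partial_x-\partial_xa\cdot\partial_\xi$. We use only the following facts, see \cite[Section 18.1]{Hor85} and \cite[Chapters I and II]{Shu01}.
\begin{enumerate}
\item Operators in $\Psi^m$ are bounded from $H^r$ to $H^{r-m}$ for all $r\in\R$.
\item Every smooth function on $T^*\M\setminus0$ that is homogeneous of degree $m$ is the principal symbol of an operator in $\Psi^m$. This operator is unique modulo $\Psi^{m-1}$.
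\item If $A_j\in\Psi^{m_j}$ has principal symbol $a_j$, then $A_1^*\in\Psi^{m_1}$, $A_1A_2\in\Psi^{m_1+m_2}$ and $i[A_1,A_2]\in\Psi^{m_1+m_2-1}$, with principal symbols $\overline{a_1}$, $a_1a_2$ and $H_{a_1}a_2$.
\item The operator $-\Delta$ has principal symbol $|\xi|^2$, and $\Lambda^s\in\Psi^s$ for all $s\in\R$.
\end{enumerate}

\begin{thebibliography}{DGL06}

\bibitem[AM84]{AM84} S. Alinhac and G. Métivier, \emph{Propagation de l'analyticité des solutions de systèmes hyperboliques non-linéaires}, Invent. Math. \textbf{75} (1984), 189--204.

\bibitem[Ang90]{Ang90} S. B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem[BS71]{BS71} J. Bochnak and J. Siciak, \emph{Analytic functions in topological vector spaces}, Studia Math. \textbf{39} (1971), 77--112.

\bibitem[BT03]{BT03} B. Buffoni and J. Toland, \emph{Analytic Theory of Global Bifurcation}, Princeton University Press, 2003.

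\bibitem[DGL06]{DGL06} B. Dehman, P. Gérard and G. Lebeau, \emph{Stabilization and control for the nonlinear Schrödinger equation on a compact surface}, Math. Z. \textbf{254} (2006), 729--749.

\bibitem[Die69]{Die69} J. Dieudonné, \emph{Foundations of Modern Analysis}, Academic Press, 1969.

\bibitem[HR03]{HR03} J. K. Hale and G. Raugel, \emph{Regularity, determining modes and Galerkin methods}, J. Math. Pures Appl. \textbf{82} (2003), 1075--1136.

\bibitem[Hör85]{Hor85} L. Hörmander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem[JL13]{JL13} R. Joly and C. Laurent, \emph{Stabilization for the semilinear wave equation with geometric control condition}, Anal. PDE \textbf{6} (2013), 1089--1119.

\bibitem[Lau14]{Lau14} C. Laurent, \emph{Internal control of the Schrödinger equation}, Math. Control Relat. Fields \textbf{4} (2014), 161--186.

\bibitem[LL24]{LL24} C. Laurent and C. Loyola, \emph{Global propagation of analyticity and unique continuation for semilinear waves}, arXiv:2407.02866 (2024).

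\bibitem[LL26]{LL26} C. Laurent and C. Loyola, \emph{Global propagation of analyticity and unique continuation for semilinear conservative PDEs}, arXiv:2602.11240 (2026).

\bibitem[Leb92]{Leb92} G. Lebeau, \emph{Contrôle de l'équation de Schrödinger}, J. Math. Pures Appl. \textbf{71} (1992), 267--291.

\bibitem[Loy25]{Loy25} C. Loyola, \emph{Unique continuation and stabilization for nonlinear Schrödinger equations under the Geometric Control Condition}, arXiv:2510.14632 (2025).

\bibitem[Shu01]{Shu01} M. A. Shubin, \emph{Pseudodifferential Operators and Spectral Theory}, 2nd ed., Springer, 2001.

\end{thebibliography}

\end{document}
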